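# Polytopes with Small Spread Have Few Faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many faces a convex polytope can have when its vertices have bounded spread, up to a factor polynomial in the number of bits per coordinate. For every $k\le d/2$, a simplicial polytope in $\mathbb R^d$ with $n$ vertices, spread $\Delta$ and $b$-bit integer coordinates has
$$O\Big(b^{k(k-1)}\prod_{i=1}^k\min\{n,\Delta^{d+1-2i}\}\Big)$$
faces with $k$ vertices. The product is attained, up to a constant factor, with $b=O(\log\Delta)$. Thus, up to factors $b^{O(1)}$, the worst-case complexity is $\Delta^{\lfloor d^2/4\rfloor}$ for convex hulls, $\Delta^{\lfloor (d+1)^2/4\rfloor}$ for regular triangulations, and $\Delta^{d^2/4+O(d)}$ for Delaunay triangulations. For arbitrary real coordinates we prove the weaker upper bound $\Delta^{3d^2/8+O(d)}$.

## 1 Introduction

The worst-case sizes of convex hulls, Delaunay triangulations and power diagrams are governed by McMullen's Upper Bound Theorem [11]: the convex hull of $n$ points in $\mathbb R^d$ has $O(n^{\lfloor d/2\rfloor})$ faces. The standard extremal examples place the points along a curve. Their *spread*, the diameter divided by the smallest interpoint distance, is then at least linear in $n$. What replaces the Upper Bound Theorem when the spread is smaller?

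Erickson [9] proved that Delaunay triangulations in $\mathbb R^3$ with spread $\Delta$ have complexity $O(\Delta^3)$. He conjectured the bound $O(\Delta^d)$ for Delaunay triangulations in $\mathbb R^d$ and the bound $O(n\Delta)$ for all triangulations in $\mathbb R^3$. He also asked for the complexity of convex hulls in $\mathbb R^4$. For $d\ge4$, the best published general upper bound we know for the total complexity comes from substituting $n=O(\Delta^d)$ into McMullen's theorem, which gives $\Delta^{d^2/2+O(d)}$.

This paper proves an Upper Bound Theorem in terms of spread. It is sharp in every dimension, apart from a factor that depends on the precision of the input. In Section 3, we show that each face with $k$ vertices can be charged to one of its subfaces with $k-1$ vertices, so that each subface is charged about $\Delta^{d+1-2k}$ times at most. In Section 4, we deduce the following bounds. The lower bounds come from a construction in Section 5.

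| Structure in $\mathbb R^d$ | Lower bound | Upper bound, up to $b^{O(1)}$ |
|---|---|---|
| Convex hull | $\Delta^{\lfloor d^2/4\rfloor}$ | $\Delta^{\lfloor d^2/4\rfloor}$ |
| Regular triangulation, power diagram | $\Delta^{\lfloor (d+1)^2/4\rfloor}$ | $\Delta^{\lfloor (d+1)^2/4\rfloor}$ |
| Delaunay triangulation, $d\ge4$ | $\Delta^{\lfloor d^2/4\rfloor}$ | $\Delta^{\lfloor (d+1)^2/4\rfloor-1}$ |

The first two rows are also tight as joint functions of $n$ and $\Delta$. In particular, convex hulls in $\mathbb R^4$ and regular triangulations in $\mathbb R^3$ have complexity $O(b^2n\Delta)$. The third row shows that the exponent for Delaunay triangulations is asymptotically $d^2/4$, rather than $d$.

Two gaps remain. The Delaunay exponent is determined only to within about $d/2$. Also, we do not know whether the dependence on $b$ is necessary. It is polylogarithmic for inputs with $O(\log \Delta)$ bits, and it does not affect the exponents as long as $b=\Delta^{o(1)}$. With no assumption on precision, we obtain only the exponent $3d^2/8+O(d)$.

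Our proofs do not need integer coordinates. For each facet of a simplicial polytope, consider the distances from its hyperplane to the remaining vertices, and divide the largest by the smallest. The *precision* $\beta$ of the polytope is one plus the binary logarithm of the largest such ratio. Precision is an affine invariant. For $b$-bit integer points, the distances are proportional to integer determinants, so $\beta=O(b)$. If the points of any real set of diameter at most $1$ are displaced independently and uniformly within radius $2^{-b}$, a union bound over $(d+1)$-tuples gives $\beta=O(b+\log n)$ with probability at least $1-1/n$.

The dimension is fixed throughout, and hidden constants depend only on it. When we count faces of hulls and triangulations, we assume general position.

## 2 Previous and related results

### 2.1 Restricted Inputs

In $\mathbb R^3$, Erickson [8, 9] constructed Delaunay triangulations of complexity $\Omega(\min\{\Delta^3,n\Delta,n^2\})$, and regular triangulations of complexity $\Omega(n\Delta)$ for $\Delta<n$. After its weights are scaled down, the second construction already gives the four-dimensional case of our lower bound.

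In higher dimensions, small bounds are known for more restrictive models. Uniformly random points in a ball have Delaunay triangulations of linear expected size [7]. Well-distributed samples of a fixed polyhedron were analyzed by Amenta, Attali and Devillers [3]. Any triangulation of a subset of the integer grid of width $\Delta$ has $O(\Delta^d)$ simplices, by a volume argument [9].

Our construction shows that a constant factor more bits already destroys this last bound. It also has $\Omega(\Delta^{2d-4})$ edges, so the edge bounds $O(\Delta^d)$ and $O(\Delta^{d+1})$ mentioned in [9, Section 6] cannot hold for large $d$.

### 2.2 Related Techniques

When $2k=d+1$, the spread disappears from our main theorem. What remains is a weak form of the Grünbaum–Kalai–Sarkaria inequality, proved in full by Adiprasito [2]. We do not use that result.

We compare supporting hyperplanes using Thompson's metric [13] at a sequence of scales. Hierarchies of this kind, based on Macbeath regions and Hilbert geometry, have been used to approximate convex bodies [1, 5]. Our base case is a version of Erickson's packing bound for points that touch large empty balls [8]. Our construction separates successive scales, in the spirit of the deformed products of Amenta and Ziegler [4] and the iterated liftings of Gonska and Padrol [10].

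## 3 Sparse Families of Faces

Let $P\subset\mathbb R^d$ be finite. A set $F\subseteq P$ is *$\eta$-exposed*, where $0<\eta\le1$, if some affine function is zero on $F$ and takes values in $[\eta,1]$ on $P\setminus F$. A *side* of a $k$-element set is any of its $(k-1)$-element subsets.

A family of $k$-element sets is *$s$-sparse* if each member can be charged to one of its sides so that no side is charged more than $s$ times. For $k=1$, this means that the family has at most $s$ members.

**Theorem 3.1.** *Let $P\subset\mathbb R^d$ have spread at most $\Delta$, let $1\le k\le(d+1)/2$, and let $\beta=\log_2(2/\eta)$. Every family of $\eta$-exposed $k$-element subsets of $P$ is $O(\beta^{2k-2}\Delta^{d+1-2k})$-sparse.*

The proof is an induction from $(d,k)$ to $(d-2,k-1)$, which leaves the exponent of $\Delta$ unchanged. It has four steps.

- In Section 3.1, we settle the case $k=1$ by a packing argument.
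- In Section 3.2, we examine the supporting functions of a side at finer and finer scales. We show that they form only a few clusters, until the first scale at which they look two-dimensional.
- In Section 3.3, we show that sides whose supporting functions look two-dimensional in the same place remain faces under a common projection to $\mathbb R^{d-2}$. This projection increases the spread by only a constant factor.
- In Section 3.4, we combine the charging schemes that induction provides for these projections.

### 3.1 Few Points Touch Large Empty Balls

**Lemma 3.2.** *Let $P\subset\mathbb R^d$ have minimum distance at least $1$, and let $L\ge1$. In any region of diameter $O(L)$, only $O(L^{d-1})$ points of $P$ lie on the boundary of an empty open ball of radius at least $L/2$.*

*Proof.* For each such point $p$, let $\nu_p$ be the unit vector pointing toward the center of its ball. Emptiness gives $(q-p)\cdot\nu_p\le|q-p|^2/L$ for all $q\in P$.

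Split the points into $O(1)$ classes, each of diameter at most $L/4$, so that in each class all the vectors $\nu_p$ lie within $1/4$ of a common unit vector $e$. For $p,q$ in one class, the inequalities at $p$ and at $q$ give $|(q-p)\cdot e|\le|q-p|/2$. Orthogonal projection along $e$ therefore maps the class to an $\Omega(1)$-separated set of diameter $O(L)$ in $\mathbb R^{d-1}$. ∎

An exposed point touches an empty halfspace, so Lemma 3.2 proves Theorem 3.1 for $k=1$.

### 3.2 Thin Sets Have Few Branches

Now let $k\ge2$, and let $H$ be the given family. We may assume that $H$ has at least two members and that $P$ has diameter $1$. We work inside the affine hull of $P$. If this has dimension less than $d$, the projections below only land in spaces of smaller dimension.

Let $K=\operatorname{conv}P$, and let $o$ be its centroid. Let $\mathcal U$ be the convex set of affine functions $u$ that are nonnegative on $K$ and satisfy $u(o)=1$. By Minkowski's centroid inequality, every $u\in\mathcal U$ is at most $d+1$ on $K$.

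After rescaling its exposing function, each $F\in H$ has a function $u_F\in\mathcal U$ that is zero on $F$ and at least $\eta$ on $P\setminus F$. For each side $G$, let
$$N_G=\operatorname{conv}\{u_F: G\subset F\in H\}.$$
Every function in $N_G$ vanishes on $G$.

Put $\varepsilon_j=40(d+1)2^{-j}$, and let $J=O(\beta)$ be the first index with $\varepsilon_J\le\eta$. We refer to the indices $0,1,\dots,J$ as *scales*. For $u,v\in\mathcal U$ and any affine function $w$, define
$$\|w\|_{u,j}=\max_{x\in K}\frac{|w(x)|}{u(x)+\varepsilon_j},\qquad \delta_j(u,v)=\max\{\|u-v\|_{u,j},\ \|u-v\|_{v,j}\}.$$
We use three elementary facts.

1. Both quantities are nondecreasing in $j$, and at most double from one scale to the next. Moreover, $\delta_0\le1/40$.
2. The number $1+\delta_j(u,v)$ is the least factor within which $u+\varepsilon_j$ and $v+\varepsilon_j$ agree on $K$. Hence $\log(1+\delta_j)$ is a metric, and the norms at $u$ and at $v$ differ by at most that factor.
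3. A set of $\delta_j$-diameter $O(1)$ contains only $O(1)$ functions at pairwise distance $\Omega(1)$. This follows from Fact 2 and a volume argument in the norm of any one member.

Let $N\subseteq\mathcal U$ be convex, and let $u\in N$. Write
$$W_j(u)=\{w\in N-u:\|w\|_{u,j}\le1\},\qquad \lambda_x(w)=\frac{w(x)}{u(x)+\varepsilon_j}.$$
Fix $\gamma=10^{-6}$. We say that $N$ is *fat* at $(u,j)$ if there are $w_1,w_2\in W_j(u)$ and $x,y\in K$ with
$$|\lambda_x(w_1)\lambda_y(w_2)-\lambda_x(w_2)\lambda_y(w_1)|\ge\gamma,\tag{1}$$
and *thin* otherwise. If $N$ is thin at $(u,j)$, then any $w,w'\in N-u$ of norm at most $B$, where $B\ge1$, satisfy
$$\|\lambda_x(w)\,w'-\lambda_x(w')\,w\|_{u,j}\le\gamma B^2\qquad\text{for all }x\in K.\tag{2}$$
Indeed, $w/B$ and $w'/B$ lie in $W_j(u)$ by convexity.

Finally, $u$ is *inner* at scale $j$ if there are $w_+,w_-\in W_j(u)$ and $x\in K$ with $\lambda_x(w_+)\ge1/100$ and $\lambda_x(w_-)\le-1/100$.

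Informally, a thin set looks like a segment near $u$, and an inner point is away from both ends. The next lemma says that the middle of such a segment does not expand at later scales.

**Lemma 3.3.** *Suppose $u$ is inner at scale $i$, and $N$ is thin at $(u,l)$ for all $i\le l\le j$. Then $\|w\|_{u,j}\le200$ for every $w\in W_i(u)$.*

*Proof.* Let $w_\pm$ and $x$ witness that $u$ is inner, and let $\lambda$ denote $\lambda_x$ at scale $i$. We prove the bound at each scale $l$ by induction; it is trivial for $l=i$. If it holds at scale $l-1$, then all of $W_i(u)$ has norm at most $400$ at scale $l$.

Given $w\in W_i(u)$, choose $w'=w_-$ if $\lambda(w)\ge0$, and $w'=w_+$ otherwise. At scale $l$, the functional $\lambda_x$ is $\lambda$ multiplied by a factor of at least $1$. Thus (2) gives
$$\big\|\,|\lambda(w')|\,w+|\lambda(w)|\,w'\,\big\|_{u,l}\le400^2\gamma<1.$$
Since $u+w'\in N$ is nonnegative on $K$, we have $w'\ge-u$ there. Also $|\lambda(w)|\le1$. It follows that $|\lambda(w')|\,w\le2(u+\varepsilon_l)$, and so $w\le200(u+\varepsilon_l)$ on $K$. The lower bound $w\ge-u$ completes the induction. ∎

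Let $U_j(N)$ be the set of $u\in N$ such that $N$ is thin at $(u,l)$ for every $l\le j$. Let $E_j(N)$ consist of those members of $U_j(N)$ that are not inner at any scale $l\le j$. These are the ends of the segment, and there are essentially only two of them.

**Lemma 3.4.** *The set $E_j(N)$ is covered by two $\delta_j$-balls of radius $r=1/40$.*

*Proof.* Otherwise there are $u_1,u_2,u_3\in E_j(N)$ at pairwise $\delta_j$-distance greater than $r$. Let $l$ be the first scale at which all three distances exceed $r$. By Fact 1, $l\ge1$, and after relabeling, $\delta_l(u_1,u_2)\le2r$.

We use the norm and the functionals $\lambda_x$ at $(u_1,l)$. Set
$$a=u_2-u_1,\qquad w=t(u_3-u_1),\qquad t=\min\{1,\ 10r/\|u_3-u_1\|\}.$$
The functions $u_1$, $u_2$ and $v=u_1+w$ lie in $N$, within distance $10r=1/4$ of $u_1$. So after adding $\varepsilon_l$, each lies between $3/4$ and $5/4$ times $u_1+\varepsilon_l$. Their pairwise distances in our norm are at least $3r/4$. For pairs among $u_1,u_2,u_3$, this follows from $\delta_l>r$; when $t<1$, the pairs involving $v$ have distance at least $8r$.

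Choose $x$ with $|\lambda_x(a)|=\|a\|$, and put $\mu=\lambda_x(w)/\lambda_x(a)$. By (2),
$$\|w-\mu a\|\le\gamma/\|a\|\le r/4.$$
Hence $|\lambda_x(w)|\ge\|w\|-r/4$ and $|\lambda_x(w-a)|\ge\|w-a\|-r/4$. The three numbers $0$, $\lambda_x(a)$, $\lambda_x(w)$ therefore differ pairwise by at least $r/2$.

If $t<1$, then $|\lambda_x(w)|>|\lambda_x(a)|$, so $\lambda_x(w)$ is not the median of these numbers. In every case, then, the median belongs to one of $u_1,u_2,u_3$. In that function's own norm, the other two of $u_1,u_2,v$ lie within distance $\frac43\cdot12r<1$ of it. Their normalized differences from it at $x$ have opposite signs and magnitude at least $\frac45\cdot\frac r2=\frac1{100}$. That function is inner at scale $l$, a contradiction. ∎

**Lemma 3.5.** *The set $U_j(N)$ is covered by $O(j+1)$ sets of $\delta_j$-diameter $O(1)$.*

*Proof.* Lemma 3.4 covers $E_j(N)$. Every other member of $U_j(N)$ is inner for the first time at some scale $i\le j$.

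The members with a given $i\ge1$ lie in $E_{i-1}(N)$. By Lemma 3.4 and Facts 1 and 2, they fall into two classes of $\delta_i$-diameter at most $1$. For $i=0$, one such class suffices.

If $u$ and $v$ belong to the same class, then $v-u\in W_i(u)$ and $u-v\in W_i(v)$. Applying Lemma 3.3 to both gives $\delta_j(u,v)\le200$. ∎

### 3.3 Fat Sets Share a Shadow

Projections usually destroy bounds on the spread. The next lemma gives a condition under which they do not. We write $\bar v$ for the linear part of an affine function $v$.

**Lemma 3.6.** *Let $P\subset\mathbb R^d$ have diameter $1$ and spread at most $\Delta$. Let $\mathcal G$ be a family of subsets of $P$, with union $P'$. Suppose a norm $|\cdot|_*$, vectors $\xi_1,\dots,\xi_m$, and a constant $C$ satisfy the following conditions.*

- *(a) We have $|y|\le|y|_*$ for all $y$. Each $\xi_i$, and each difference of two points of $P'$, has $*$-norm at most $C$.*
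- *(b) For every $G\in\mathcal G$ and $z\in[-1,1]^m$, there is an affine function $v$ that is nonnegative on $P$ and zero on $G$, with $\bar v(\xi_i)=z_i$ for all $i$ and $|\bar v(y)|\le C|y|_*$ for all $y$.*

*Then some linear map $\pi:\mathbb R^d\to\mathbb R^{d-m}$ with kernel $\operatorname{span}\{\xi_i\}$ is injective on $P'$, and $\pi(P')$ has spread $O(\Delta)$.*

*Proof.* Condition (b) implies that the $\xi_i$ are independent. Give the quotient by their span the quotient norm. In this norm, $P'$ has diameter at most $C$.

Let $q\ne q'$ be points of $P'$, with $q\in G\in\mathcal G$. Write $q'-q=y+\sum t_i\xi_i$ with $|y|_*$ as small as possible. Apply (b) with $z_i=-\operatorname{sign}t_i$ to get
$$0\le v(q')=\bar v(q'-q)\le C|y|_*-\sum|t_i|.$$
Thus
$$1/\Delta\le|q'-q|_*\le(1+C^2)\,|y|_*,$$
so the images of $q$ and $q'$ are at distance $\Omega(1/\Delta)$. By John's theorem, the quotient norm is within a constant factor of a Euclidean norm. ∎

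Fix a scale $j$. Consider a subfamily $H'\subseteq H$ in which each member $F$ has a side $G(F)$ such that $N_{G(F)}$ is fat at $(u_F,j)$, witnessed in (1) by $w_1^F$ and $w_2^F$. We call $H'$ *coherent* if it has a member $F_0$ such that, for all $F\in H'$ and $a\in\{1,2\}$,
$$\delta_j(u_F,u_{F_0})\le\rho,\qquad\|w_a^F-w_a^{F_0}\|_{u_{F_0},j}\le\rho.$$
Here $\rho>0$ is a sufficiently small constant, fixed in the next proof.

**Lemma 3.7.** *Let $H'$ be coherent, and let $P'$ be the union of the sides $G(F)$ over $F\in H'$. There is an affine map to $\mathbb R^{d-2}$, injective on $P'$, such that the image of $P'$ has spread $O(\Delta)$ and every $G(F)$ is $\Omega(\eta^2)$-exposed in that image.*

*Proof.* Abbreviate $u=u_{F_0}$, $w_a=w_a^{F_0}$, $\varepsilon=\varepsilon_j$ and $\|\cdot\|=\|\cdot\|_{u,j}$. Place the origin at a point of $G(F_0)$, so that $u$, $w_1$ and $w_2$ are linear.

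*The norm.* Let $A$ be the cap $\{x\in K:u(x)\le\varepsilon\}$, and let $|\cdot|_*$ be the norm with unit ball $\operatorname{conv}(A\cup-A)$. This ball lies inside the Euclidean unit ball.

If $q\in F\in H'$, then $u_F(q)=0$, so coherence gives $u(q)\le\rho\varepsilon$. Hence $P'\subseteq A$. Any affine function $v$ satisfies $|v|\le2\varepsilon\|v\|$ on $A$, and $|v(0)|\le\varepsilon\|v\|$. Therefore
$$|\bar v(y)|\le3\varepsilon\,\|v\|\,|y|_*\qquad\text{for all }y.\tag{3}$$

*The directions.* For any $x\in K$, the point $\hat x=\varepsilon x/(u(x)+\varepsilon)$ lies in $A$, and $w_a(\hat x)=\varepsilon\lambda_x(w_a)$. Let $x,y$ be the points in (1) for $F_0$. Evaluate the three functions $u/\varepsilon$, $w_1/\varepsilon$, $w_2/\varepsilon$ at the three points $\hat o,\hat x,\hat y$.

The resulting matrix has entries in $[-1,1]$. Since $u(o)=1$ and $w_1(o)=w_2(o)=0$, its determinant has magnitude at least $\gamma/(1+\varepsilon_0)$. So there are vectors $\xi_1,\xi_2$, with $*$-norms bounded independently of $\rho$, such that
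$$u(\xi_i)=-\varepsilon/3,\qquad w_a(\xi_i)=\begin{cases}\varepsilon&a=i,\\0&a\ne i.\end{cases}$$
This establishes condition (a) of Lemma 3.6.

*The supporting functions.* Fix $F\in H'$, and write $G=G(F)$. For $s\in[\frac14,\frac5{12}]^2$, define
$$v_s=u_F+s_1w_1^F+s_2w_2^F\in N_G.$$
This function is within $2\rho$ of $u+s_1w_1+s_2w_2$ in norm. In particular, $\|v_s\|\le3$. By (3), if $\rho$ is small enough, then
$$\Big|\frac{\bar v_s(\xi_i)}{\varepsilon}-\Big(s_i-\frac13\Big)\Big|\le\frac1{24}\qquad(i=1,2).$$
By Brouwer's fixed point theorem, the pair $(\bar v_s(\xi_1),\bar v_s(\xi_2))/\varepsilon$ takes every value in $[-\frac1{24},\frac1{24}]^2$. Together with (3), this shows that the functions $24v_s/\varepsilon$ satisfy condition (b). Lemma 3.6 now gives the map $\pi$ and the bound on the spread.

*Exposure.* Choose $s$ so that $\bar v_s$ vanishes on $\xi_1$ and $\xi_2$. Then $v_s$ factors through $\pi$, vanishes on $G$, and is at most $d+1$ on $P$. It is a convex combination of $u_F$, $u_F+w_1^F$ and $u_F+w_2^F$, with weights at least $1/6$. Hence $v_s\ge\eta/6$ on $P\setminus F$.

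It remains to consider the single point $p\in F\setminus G$. Write $u_F+w_1^F$ as a convex combination of the functions $u_{F'}$ with $F'\supset G$, and let $\mu$ be the total weight on the members $F'\ne F$. Inequality (1) implies $\|w_1^F\|_{u_F,j}\ge\gamma/2$, whereas $\|u_{F'}-u_F\|_{u_F,j}\le(d+1)/\varepsilon$. Therefore $\mu=\Omega(\varepsilon)=\Omega(\eta)$. Every such $F'$ has $u_{F'}(p)\ge\eta$, so $v_s(p)\ge\mu\eta/6=\Omega(\eta^2)$. ∎

### 3.4 Charging Faces to Their Sides

We use two rules for combining charging schemes.

**Rule 1.** *Suppose a family is partitioned into $s$-sparse groups, and each side belongs to members of at most $t$ groups. Then the family is $ts$-sparse.* This is immediate.

**Rule 2.** *Suppose each member $F$ of a family of $k$-element sets has a chosen side $G(F)$, and the set of chosen sides is $s$-sparse. Then the family is $ks$-sparse.*

To prove Rule 2, write $F=G(F)\cup\{p\}$. If $G(F)$ is charged to $G(F)\setminus\{q\}$, charge $F$ to $F\setminus\{q\}$. Given the charged side, there are fewer than $k$ choices for $p$, and then at most $s$ choices for $G(F)$.

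For each $F\in H$, let $j(F)$ be the first scale at which $N_G$ is fat at $(u_F,j(F))$ for some side $G$ of $F$. Let $G(F)$ be such a side.

First consider the members for which there is no such scale. Those that contain a given side $G$ have their functions in $U_J(N_G)$. Two distinct members $F,F'\supset G$ satisfy $\delta_J(u_F,u_{F'})\ge\eta/\varepsilon_J\ge1$, as we see by evaluating at the point of $F\setminus G$. By Lemma 3.5 and Fact 3, only $O(\beta)$ such members contain $G$. So this subfamily is $O(\beta)$-sparse.

Next fix a scale $j$, and let $H_j=\{F:j(F)=j\}$. Among the functions $u_F$ with $F\in H_j$, choose a maximal set of *centers* at pairwise $\delta_j$-distance greater than $\rho/3$. Assign each $F\in H_j$ to a center within distance $\rho/3$ of $u_F$.

For the members assigned to one center, the witnesses $w_a^F$ have norm at most $2$ in the norm of that center. They lie in a space of dimension at most $d$, so we can split these members into $O(1)$ coherent groups.

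Now fix any side $G$. If $G\subset F\in H_j$ and $j\ge1$, then $u_F\in U_{j-1}(N_G)$. By Lemma 3.5 and Fact 1, these functions lie in $O(\beta)$ sets of $\delta_j$-diameter $O(1)$. For $j=0$, all of $\mathcal U$ is one such set. By Facts 2 and 3, each of these sets accounts for $O(1)$ centers. Summing over $j$, the side $G$ belongs to members of $O(\beta^2)$ coherent groups.

For each coherent group, Lemma 3.7 realizes the chosen sides as $\Omega(\eta^2)$-exposed subsets of a set in $\mathbb R^{d-2}$ with spread $O(\Delta)$. By induction, the chosen sides form an $s$-sparse family, where
$$s=O\big(\beta^{2k-4}\Delta^{(d-2)+1-2(k-1)}\big)=O\big(\beta^{2k-4}\Delta^{d+1-2k}\big).$$
By Rule 2, each group is $ks$-sparse. By Rule 1, $H$ is $O(\beta^2s)$-sparse. This proves Theorem 3.1. ∎

## 4 Extensions and Implications

### 4.1 Convex Hulls

**Theorem 4.1.** *Let $1\le k\le d/2$. A simplicial $d$-polytope with $n$ vertices, spread $\Delta$ and precision $\beta$ has*
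$$O\Big(\beta^{k(k-1)}\prod_{i=1}^k\min\{n,\Delta^{d+1-2i}\}\Big)$$
*faces with $k$ vertices. Its total number of faces obeys the same bound with $k=\lfloor d/2\rfloor$, and is therefore $O(\beta^{O(1)}\Delta^{\lfloor d^2/4\rfloor})$.*

*Proof.* Every nonempty proper face $F$ is the intersection of at most $d$ facets. Indeed, take one facet $\sigma\supseteq F$, together with its neighbors across the ridges $\sigma\setminus\{v\}$ for $v\in\sigma\setminus F$. Normalize the distance function of each of these facets to have maximum $1$ on the polytope. The average of these functions shows that $F$ is $(2^{-\beta}/d)$-exposed.

By Theorem 3.1, the number of faces with $i$ vertices is at most $O(\beta^{2i-2}\Delta^{d+1-2i})$ times the number with $i-1$ vertices. This ratio is also at most $n$. Multiplying over $i\le k$ gives the first bound.

The total number of faces of a simplicial $d$-polytope is at most a constant times the number of faces with at most $\lfloor d/2\rfloor$ vertices [12]. Finally, $\sum_{i=1}^k(d+1-2i)=k(d-k)$. ∎

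For $d=4$, the bound is $O(\beta^2\min\{n^2,n\Delta,\Delta^4\})$.

### 4.2 Regular Triangulations

A regular triangulation in $\mathbb R^d$ is the projection of the lower convex hull of points lifted to $\mathbb R^{d+1}$. It is dual to a power diagram. We define its precision to be that of the lifted polytope, which is $O(b)$ if the coordinates and heights are $b$-bit integers.

**Theorem 4.2.** *Let $k=\lceil d/2\rceil$. A regular triangulation of $n$ points in $\mathbb R^d$ with spread $\Delta$ and precision $\beta$ has complexity*
$$O\Big(\beta^{k(k-1)}\prod_{i=1}^{k}\min\{n,\Delta^{d+2-2i}\}\Big)=O\big(\beta^{O(1)}\Delta^{\lfloor(d+1)^2/4\rfloor}\big).$$
*In particular, the complexity in $\mathbb R^3$ is $O(\beta^2n\Delta)$.*

*Proof.* Multiplying all heights by a small positive number changes neither the faces nor the precision, and gives the lifted set spread $O(\Delta)$. Apply Theorem 4.1 in dimension $d+1$. ∎

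### 4.3 Delaunay Triangulations

Delaunay triangulations are the regular triangulations with heights $|p|^2$. For these we can save one more factor of $\Delta$.

**Theorem 4.3.** *For $d\ge4$, a Delaunay triangulation in $\mathbb R^d$ with spread $\Delta$ and precision $\beta$ has complexity $O(\beta^{O(1)}\Delta^{\lfloor(d+1)^2/4\rfloor-1})$.*

*Proof.* Scale the points to have minimum distance $1$; there are $O(\Delta^d)$ of them. As before, it suffices to count the faces of the lifted polytope with $k$ vertices, for $2\le k\le\lceil d/2\rceil$.

For each power of two $L$, consider the faces whose projections have diameter in $[L,2L)$. Divide them into $O((\Delta/L)^d)$ groups, each confined to a region of diameter $O(L)$.

Every vertex of such a face touches an empty ball of radius at least $L/2$. For a lower face, we use a Delaunay ball. For an upper face, we use the fact that its vertices project to vertices of the convex hull. By Lemma 3.2, each group involves only $O(L^{d-1})$ vertices.

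After rescaling the heights, the lifted vertices of a group have spread $O(L)$. Applying Theorem 3.1 in dimension $d+1$ to the subfaces with $2,3,\dots,k$ vertices bounds the size of the group by
$$O\Big(\beta^{O(1)}L^{d-1}\prod_{i=2}^kL^{d+2-2i}\Big)=O\big(\beta^{O(1)}L^{k(d+1-k)-1}\big).$$
This exponent is at least $2d-3>d$, so the sum over all groups and all $L$ is dominated by the largest $L$. Finally, $k(d+1-k)\le\lfloor(d+1)^2/4\rfloor$. ∎

### 4.4 Arbitrary Precision

Without a bound on the precision, we can still remove one dimension in each inductive step. Call a set *exposed* if it is $\eta$-exposed for some $\eta>0$.

**Theorem 4.4.** *Let $1\le k\le d$, and let $P\subset\mathbb R^d$ have $n$ points and spread at most $\Delta$. Every family of exposed $k$-element subsets of $P$ is $O(\Delta^{d-k}\log^{2k-2}n)$-sparse. Consequently, convex hulls, regular triangulations and Delaunay triangulations in $\mathbb R^d$ have complexity $O(\Delta^{3d^2/8+O(d)})$, regardless of precision.*

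*Proof.* The case $k=1$ is Lemma 3.2, so let $k\ge2$, and let $P$ have diameter $1$. Write points as $x=(x',x_d)$. After splitting the family into $2d$ parts and relabeling or reflecting the axes, we may assume that each member $F$ is exposed by a positive multiple of a function
$$x_d+\ell_F\cdot x'+\text{const},\qquad \ell_F\in[-1,1]^{d-1}.$$
For each side $G$, let $M_G=\operatorname{conv}\{\ell_F:F\supset G\}$, and let $R_G$ be its diameter.

A member that shares one of its sides with no other member can be charged to that side. For every side $G$ of a remaining member, $R_G>0$, and each slope in the relative interior of $M_G$ gives a function exposing $G$.

*Grouping.* In a randomly shifted quadtree on $\mathbb R^{d-1}$, the set $M_G$ lies in a single cell of width $O(R_G)$ with probability at least $1-1/(2k)$. Thus there are $O(\log n)$ shifts such that, for every remaining member $F$, one shift succeeds for all sides of $F$. We treat each shift separately, with the members assigned to it.

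Build the compressed quadtree of their slopes $\ell_F$, with leaf cells smaller than every positive $R_G$. Let $T_G$ be the minimal subtree joining the leaves of the members that contain $G$. Each node of $T_G$ is a cell of width $O(R_G)$ that meets $M_G$.

Take a centroid decomposition of the tree. It has depth $O(\log n)$, and every connected subgraph has a *top* node that is an ancestor, in the decomposition, of all its nodes. The subtrees $T_G$ for the sides $G$ of $F$ share a leaf, so their union has a top node $c(F)$. Choose a side $G(F)$ whose subtree contains $c(F)$, and group the members by $c(F)$.

For every side $G$ of $F$, the node $c(F)$ is an ancestor of the top node of $T_G$. So each side belongs to members of $O(\log n)$ groups per shift.

*Projecting.* Consider the group of a cell of width $R$. Each $M_{G(F)}$ meets this cell and has diameter $\Omega(R)$. Its relative interior therefore contains a segment of length $2aR$ within distance $O(R)$ of the cell, for some constant $a>0$. Split the group into $O(1)$ subgroups, in each of which the endpoints of these segments lie within $aR/2$ of two common points $\ell_0\pm aRe$, where $|e|=1$.

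We apply Lemma 3.6 to the chosen sides of a subgroup, with $m=1$ and
$$|y|_*=\max\{|y|,\ |y_d+\ell_0\cdot y'|/R\},\qquad \xi=\tfrac2a(e,-\ell_0\cdot e).$$
The functions $(x_d+\ell\cdot x'+\text{const})/R$ that vanish on $G(F)$, with $\ell$ on its segment, satisfy condition (b). If $q,q'$ belong to chosen sides, then the function vanishing at either point is nonnegative at the other. These two inequalities give $|q-q'|_*=O(1)$, so condition (a) holds as well.

The functions with $\bar v(\xi)=0$ expose the chosen sides in the projection. Induction in dimension $d-1$, followed by Rules 2 and 1, proves the sparsity bound.

Multiplying these bounds as in Theorem 4.1 gives the exponent $\sum_{i\le d/2}(d-i)=3d^2/8+O(d)$. The logarithmic factors are absorbed because $n=O(\Delta^d)$. Triangulations follow by lifting. ∎

## 5 Polytopes with Many Faces

We now show that the products in Theorems 4.1 and 4.2 cannot be improved.

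**Theorem 5.1.** *Let $1\le k\le d/2$, and let $n$ and $\Delta$ be sufficiently large. There is a set of at most $n$ points in general position in $\mathbb R^d$, with spread at most $\Delta$ and integer coordinates of $O(\log\Delta)$ bits, whose lower convex hull has*
$$\Omega\Big(\prod_{i=1}^k\min\{n,\Delta^{d+1-2i}\}\Big)$$
*faces with $k$ vertices. The spread remains at most $\Delta$ when the vertical coordinate is deleted.*

*Proof.* Constant factors in $n$ and $\Delta$ do not affect the bound, so it suffices to use at most $kn$ points with spread $O(\Delta)$. Assume that $\Delta$ is an integer and $n\le\Delta^{d-1}$. Name the $d$ coordinates
$$s_1,t_1,\ \dots,\ s_{k-1},t_{k-1},\ t_k,\ z_1,\dots,z_{d-2k},\ h,$$
where $h$ is vertical, and let $s_k$ denote the constant function $1$. Put $\tau=1/(2n\Delta)$ and $M_i=(c\tau^2)^{i-1}$, where $c>0$ is a small constant.

*The points.* We build clusters $P_1,\dots,P_k$. On $P_i$, the coordinates $s_l$ and $t_l$ vanish for every $l<i$. A point of $P_i$ is described by the following $d+1-2i$ parameters:

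- a number $\theta\in[0,1)$;
- the coordinate $s_i\in[1,2)$, if $i<k$;
- all coordinates listed after $t_i$ other than $h$, each in $[0,1)$.

Choose $\min\{n,\Delta^{d+1-2i}\}$ distinct nodes of the grid of spacing $1/\Delta$ in this parameter space. Number them from zero, and add $a\tau$ to the parameter $\theta$ of the $a$th node. The values of $\theta$ in the cluster are now distinct multiples of $\tau$. Finally, set
$$t_i=\theta s_i,\qquad h=M_i\theta^2s_i.$$

All coordinates lie in $[0,2]$. Even without $h$, two points in the same cluster are at distance $\Omega(1/\Delta)$, because $\theta=t_i/s_i$ is a Lipschitz function of the coordinates. Points of $P_i$ and of a later cluster differ by at least $1$ in the coordinate $s_i$. So the spread is $O(\Delta)$.

*The faces.* Choose any $p_i\in P_i$ for each $i$, and let $\theta_i$ be its parameter $\theta$. Define affine functions by $g_{k+1}=0$ and
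$$g_i=g_{i+1}+M_i(\theta_i^2s_i-2\theta_it_i)-\frac{g_{i+1}(p_i)}{s_i(p_i)}\,s_i.$$
By induction, the coefficients of $g_i$ are $O(M_i)$.

Let $u=h+g_1$. On $P_i$ we have $g_1=g_i$, so every $p\in P_i$ satisfies
$$u(p)=M_i\,s_i(p)\,(\theta(p)-\theta_i)^2+g_{i+1}(p)-\frac{g_{i+1}(p_i)}{s_i(p_i)}\,s_i(p).$$
This is zero at $p_i$. At every other point of $P_i$, it is at least $M_i\tau^2-O(M_{i+1})\ge M_i\tau^2/2$. Thus $\{p_1,\dots,p_k\}$ is a lower face, and $u\ge\Delta^{-O(1)}$ at all other points.

*Rounding.* Move the points, one at a time, by at most $\Delta^{-C}$ to points of a grid of spacing $\Delta^{-C'}$. For a large constant $C$ and a larger constant $C'$, we can avoid all the polynomially many hyperplanes and spheres that would violate general position.

Before rounding, the matrix $(s_l(p_i))_{l,i}$ is triangular, with diagonal entries at least $1$ and all entries at most $2$. So after rounding, adding to $u$ a combination of the $s_l$ with coefficients $O(\Delta^{-C})$ makes it vanish at the chosen points again. It remains positive at all other points. Scaling the grid to the integers completes the proof. ∎

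Taking $k=\lfloor d/2\rfloor$ and $n=\Delta^{d-1}$ gives convex hulls of complexity $\Omega(\Delta^{\lfloor d^2/4\rfloor})$. Every face of the convex hull is a Delaunay simplex, so the same lower bound holds for Delaunay triangulations. It exceeds $\Delta^d$ for all $d\ge5$. Applying the theorem in dimension $d+1$, with $h$ as the height, gives regular triangulations in $\mathbb R^d$ that match the product in Theorem 4.2.

## 6 Open Problems

The main question is whether Theorem 3.1 holds with $\beta$ replaced by $\log n$. Precision enters our proof only through the number of scales. A side may remain thin while its supporting functions split off at many widely separated scales, and we then pay for each scale separately. Theorem 4.4 avoids this cost, but gains only one dimension per step.

A second problem is to find the exact exponent for Delaunay triangulations. For inputs of polylogarithmic precision, it lies between $\lfloor d^2/4\rfloor$ and $\lfloor(d+1)^2/4\rfloor-1$. Our upper bound uses the paraboloid only once, to count the vertices of long simplices.

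Finally, our argument depends on supporting functions, so it says nothing about non-regular triangulations. We have not settled Erickson's $O(n\Delta)$ conjecture for those.

## References

1. A. Abdelkader and D. M. Mount. Economical Delone sets for approximating convex bodies. *Proc. 16th SWAT*, 2018.
2. K. Adiprasito. Combinatorial Lefschetz theorems beyond positivity. arXiv:1812.10454, 2018.
3. N. Amenta, D. Attali, and O. Devillers. A tight bound for the Delaunay triangulation of points on a polyhedron. *Discrete Comput. Geom.* 48:19–38, 2012.
4. N. Amenta and G. M. Ziegler. Deformed products and maximal shadows of polytopes. *Contemp. Math.* 223:57–90, 1999.
5. S. Arya, G. D. da Fonseca, and D. M. Mount. Optimal approximate polytope membership. *Proc. 28th SODA*, 2017. arXiv:1612.01696.
6. T. Bonnesen and W. Fenchel. *Theorie der konvexen Körper.* Springer, 1934. (Source for the centroid inequality.)
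7. R. A. Dwyer. Higher-dimensional Voronoi diagrams in linear expected time. *Discrete Comput. Geom.* 6:343–367, 1991.
8. J. Erickson. Nice point sets can have nasty Delaunay triangulations. *Discrete Comput. Geom.* 30:109–132, 2003. arXiv:cs/0103017.
9. J. Erickson. Dense point sets have sparse Delaunay triangulations. *Discrete Comput. Geom.* 33:83–115, 2005. arXiv:cs/0110030.
10. B. Gonska and A. Padrol. Neighborly inscribed polytopes and Delaunay triangulations. *Adv. Geom.* 16:349–360, 2016.
11. P. McMullen. The maximum numbers of faces of a convex polytope. *Mathematika* 17:179–184, 1970.
12. R. Seidel. The upper bound theorem for polytopes: an easy proof of its asymptotic version. *Comput. Geom.* 5:115–116, 1995.
13. A. C. Thompson. On certain contraction mappings in a partially ordered vector space. *Proc. Amer. Math. Soc.* 14:438–443, 1963.
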